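\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title{{\bf Exact right tail for the maximum of the two-dimensional discrete Gaussian free field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the probability that the maximum of the discrete Gaussian free field on a 2D box exceeds its mean by $\lambda$, up to a factor $1+O(\log\lambda/\lambda)$. The estimate is uniform in the size of the box, there is no upper restriction on $\lambda$, and the order of the error term cannot be improved. The probability equals the union bound times a factor defined by the pinned field on $\Z^2$. One formula thus covers the tail of the limit law, the moderate deviations and the large deviations. A version of it holds for the joint law of the maximum and its location, uniformly over all finite simply connected domains.
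\end{abstract}

\section{Introduction}

Let $A_n=\{0,\ldots,n\}^2$, let $\{\eta_v:v\in A_n\}$ be the discrete Gaussian free field (GFF) vanishing on the boundary of $A_n$, and put
$$M_n=\max_{v\in A_n}\eta_v\,.$$
(The normalization is given at the end of this section.) Ding \cite{Ding} proved that, for deviations $\lambda\le(\log n)^{2/3}$, the right tail of $M_n-\E M_n$ lies between $ce^{-C\lambda}$ and $Ce^{-c\lambda}$, while the left tail is double exponential. Here we compute the right tail exactly, for deviations of every size.

The letters $C,c$ stand for positive absolute constants that may change at each occurrence, and the constants in $O(\cdot)$ are absolute as well. Set
$$g=\frac2\pi,\qquad \alpha=\sqrt{2\pi},\qquad \beta=\frac3{2\alpha},\qquad m(T)=\alpha T-\beta\log T\,.$$
Let $a$ be the potential kernel of simple random walk on $\Z^2$. Thus $a(0)=0$, $a\ge1$ elsewhere, and $a(x)=g\log(\sqrt8e^{\gamma}|x|)+O(|x|^{-2})$, where $\gamma$ is Euler's constant. The GFF pinned at the origin is the centered Gaussian field $\phi$ on $\Z^2$ with covariance $a(x)+a(y)-a(x-y)$. Define
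$$\theta(s)=\P\big(\phi_x\le(\alpha+s)\,a(x)\text{ for all }x\in\Z^2\big),\qquad s>0\,.$$

\begin{theorem}\label{thm-box}
There is an absolute constant $\lambda_0$ such that for all $n\ge2$ and all $\lambda\ge\lambda_0$,
$$\P(M_n\ge\E M_n+\lambda)=\Big(1+O\Big(\frac{\log\lambda}\lambda\Big)\Big)\,\theta\Big(\frac{\lambda}{g\log n}\Big)\sum_{v\in A_n}\P(\eta_v\ge\E M_n+\lambda)\,.$$
For $\lambda=\log n$ and $n$ large, the relative error is at least $c\log\lambda/\lambda$. The function $\theta$ is increasing and log-concave, $1-\theta(s)\le Ce^{-cs}$, and $\theta(s)/s$ has a limit $\kappa\in(0,\infty)$ as $s\downarrow0$.
\end{theorem}

Evaluating the sum gives closed forms. Let $\mathrm{rad}(z)$ be the conformal radius of $(0,1)^2$ seen from $z$, and let $I(b)=\int_{(0,1)^2}(\sqrt8e^\gamma\,\mathrm{rad}(z))^{b^2/\pi}dz$.

\begin{cor}\label{cor-explicit}
Let $n,\lambda\to\infty$, and write $L=g\log n$ and $t=m(L)+\lambda$. Then
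$$\P(M_n\ge t)\sim\begin{cases}
\dfrac{\kappa I(\alpha)}{2\pi}\,\lambda\,L^{\beta\lambda/L}\,e^{-\alpha\lambda-\lambda^2/2L}&\text{if }\lambda/L\to0,\\[2ex]
\dfrac{\theta(s)I(\alpha+s)}{\sqrt{2\pi}\,(\alpha+s)}\,L^{1+\beta\lambda/L}\,e^{-\alpha\lambda-\lambda^2/2L}&\text{if }\lambda/L\to s\in(0,\infty),\\[2ex]
\sum_{v\in A_n}\P(\eta_v\ge t)&\text{if }\lambda/L\to\infty.
\end{cases}$$
\end{cor}

In particular, the approximation by the tail $\mathrm{const}\cdot\lambda e^{-\alpha\lambda}$ of the limit law is valid for $\lambda=o(\sqrt{\log n})$, and it breaks down at order $\sqrt{\log n}$.

Theorem~\ref{thm-box} comes from a statement that requires no regularity of the domain. Call a finite nonempty set $D\subset\Z^2$ simply connected if $\Z^2\setminus D$ is connected. For the GFF $\eta$ vanishing outside $D$, write $M_D=\max_{v\in D}\eta_v$, $T_v=\var\eta_v$ and $T_*=\max_vT_v$. Let $p_T$ be the centered Gaussian density of variance $T$. Then
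$$f_v(t)=p_{T_v}(t)\,\P(M_D\le t\mid\eta_v=t)$$
is the joint density of the location and the value of the maximum.

\begin{theorem}\label{thm-general}
Let $D$ be simply connected, let $\lambda=t-m(T_*)\ge\lambda_0$, and put $s_v=(t-m(T_v))/T_v$. Then
\begin{align}
f_v(t)&=\Big(1+O\Big(\frac{\log\lambda}\lambda\Big)\Big)\,\theta(s_v)\,p_{T_v}(t)\,\P(M_D\le t)\quad\text{for every }v\in D\,,\label{eq-density}\\
-\log\P(M_D\le t)&=\Big(1+O\Big(\frac{\log\lambda}\lambda\Big)\Big)\sum_{v\in D}\theta(s_v)\,\P(\eta_v\ge t)\,.\label{eq-poisson}
\end{align}
None of the constants depends on $D$.
\end{theorem}

The sum in \eqref{eq-poisson} need not be small: in a very long rectangle, the formula also describes the bulk of the law of $M_D$. We do not treat multiply connected domains.

The input we need on maxima is the following result of Ding, Roy and Zeitouni \cite[Prop.~1.1, Thm.~1.2]{DRZ}, together with the estimate $\E M_n=m(g\log n)+O(1)$ of Bramson and Zeitouni \cite{BZ}. For $r\ge1$, write $m_r=m(1+g\log r)$.

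\begin{theorem}[\cite{DRZ}]\label{thm-DRZ}
Let $\varphi$ be a centered Gaussian field on a square of $r\times r$ vertices, and let $K_0>0$. The following hold with a constant $C_0$ that depends only on $K_0$.

\emph{(a)} If $\var\varphi_x\le g\log r+K_0$ and $\var\varphi_x-\cov(\varphi_x,\varphi_y)\le g\log_+|x-y|+K_0$ for all $x,y$, then $\P(\max\varphi\ge m_r+u)\le C_0e^{-u}$ for all $u$.

\emph{(b)} If $|\cov(\varphi_x,\varphi_y)-g\log r+g\log_+|x-y||\le K_0$ for all $x,y$, then $|\E\max\varphi-m_r|\le C_0$.
\end{theorem}

After \cite{Ding}, Ding and Zeitouni \cite{DZ} showed that the right tail has order $\lambda e^{-\alpha\lambda}$ for $1\le\lambda<\sqrt{\log n}$. Bramson, Ding and Zeitouni \cite{BDZ} proved convergence in law, extended the upper bound to larger $\lambda$, and obtained an asymptotic equivalent when first $n\to\infty$ and then $\lambda\to\infty$. Biskup and Louidor \cite{BL20,BL18} identified the role of the conformal radius, and described the clusters of high points through the pinned field conditioned on $\phi\le\alpha a$. The work closest to our key estimate, Proposition~\ref{prop-local}, is the ballot theorem of Gufler and Louidor \cite{GL}. It gives first order asymptotics for such conditional probabilities in a regime where they tend to zero; see also \cite{BGL}. For the left tail, Fels, Louidor and Ma \cite{FLM} recently found the order of the logarithm of the probability in $C^{1,1}$ domains. We add nothing on the left tail of $M_n$.

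Exact results beyond the iterated limit are available for branching models. For branching Brownian motion, they are due to Chauvin and Rouault \cite{CR} for large deviations and to Chataignier \cite{Ch} for moderate deviations. For branching random walks, see Luo \cite{Luo} and Chataignier and Luo \cite{CL}. The first two cases of Corollary~\ref{cor-explicit} are the counterparts of these results for the GFF.

\medskip
It remains to fix the normalization. Let $(S_j)$ be simple random walk and let $\tau$ be its exit time from $D$. The GFF on $D$ is the centered Gaussian field with covariance
$$G(x,y)=\E_x\sum_{j<\tau}\mathbf 1\{S_j=y\}\,.$$
In particular $T_v\ge1$ on $D$. The box $A_n$ corresponds to $D=\{1,\ldots,n-1\}^2$.

\section{Proofs}

We first outline the argument. The next four subsections estimate the probability that a high point is a local maximum, and the last three deduce the results above. Throughout, $D$ is simply connected.

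\subsection{A word on the strategy}

Condition on $\eta_v=t$. We split the field exactly into a Brownian bridge, indexed by the values of $G(v,\cdot)$, and an independent remainder. Then $v$ is a local maximum precisely when the bridge passes above an independent random set of points. In the same way, $\theta(s)$ is the probability that a Brownian motion with drift $s$ passes above such a set. By reflection, both probabilities reduce to expectations of explicit functions of the time and position at which a driftless Brownian motion first fails. We then compare these two functions.

The splitting is a lattice version of the circle average decomposition of the continuum field (see \cite{DS}), and it replaces the concentric decomposition of \cite{BL18,GL}. Treating a moving barrier by optional stopping and positive association is a known method; see \cite{Nov,DSW}.

We use three standard facts.
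\begin{itemize}
\item A Gaussian vector with nonnegative covariances is associated: increasing functions of it are nonnegatively correlated \cite{Pitt}.
\item The GFF on any finite set remains associated after conditioning on upper bounds for some of its coordinates, because the conditional density satisfies the FKG lattice condition \cite{KR}.
\item For a Gaussian vector $\xi$, the map $u\mapsto\P(\xi_i\le b_i+ub_i'\text{ for all }i)$ is log-concave \cite{Pre}.
\end{itemize}
A variable $R$ is said to have an \emph{exponential tail} if $\P(R>u)\le Ce^{-cu}$ for all $u$. Absolute constants $K,s_0,T_0,\lambda_0$ will be chosen in this order.

\subsection{Green functions and a priori bounds}

Let $d_x$ be the distance from $x$ to $\Z^2\setminus D$, and let $\rho=\max_xd_x$. By \cite[Prop.~4.6.2]{LL},
$$H(x,y):=G(x,y)+a(x-y)=\E_x\,a(S_\tau-y)\,.$$
This function is symmetric, and it is harmonic on $D$ in each variable.

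\begin{lemma}\label{lem-green}
Let $v\in D$, $d=d_v$ and $T=T_v$.

\emph{(i)} $T=g\log d+O(1)$. If $|x-v|,|y-v|\le d/2$, then $|H(x,y)-T|\le C(|x-v|+|y-v|)/d$.

\emph{(ii)} If $|x-v|\ge d/8$, then $G(v,x)\le C(d/|x-v|)^{1/4}e^{-c|x-v|/\rho}$.

\emph{(iii)} If $x\ne v$, then $c\le T-G(v,x)\le g\log|x-v|+C$.
\end{lemma}

\begin{proof}
By the Beurling estimate \cite[Sec.~6.8]{LL}, the walk from $x$ travels distance $r$ before time $\tau$ with probability at most $C(d_x/r)^{1/2}$. Iterating this on the scale $C\rho$ bounds the same probability by $Ce^{-cr/\rho}$.

For $x,y$ within $3d/4$ of $v$ we have $|S_\tau-y|\ge d/4$, so the first bound gives $H(x,y)=g\log d+O(1)$. The difference estimate for harmonic functions \cite[Thm.~6.3.8]{LL} now gives (i).

By (i) and the maximum principle, $G(z,x)\le C$ whenever $|z-x|\ge d_x/36$. In (ii), put $r=|x-v|$, so that $d_x\le9r$. The case $r\le4$ is trivial. Otherwise, stop the walk from $v$ when it has travelled distance $r/2$. It is then at distance at least $r/4$ from $x$. Hence $G(v,x)\le C\min\{(d/r)^{1/2},e^{-cr/\rho}\}$, which implies (ii).

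The upper bound in (iii) follows from (i), both when $|x-v|\le d/2$ and when $|x-v|>d/2$. The function $T-G(v,\cdot)$ is nonnegative, harmonic on $D\setminus\{v\}$ and at least 1 outside $D$. Its average over the neighbors of $v$ is 1. Any two such neighbors are joined by a path of length at most 4 that avoids $v$, so the function is at least $4^{-4}$ at each of them. The minimum principle extends this bound to all $x\ne v$.
\end{proof}

Parts (i) and (iii) verify the hypothesis of Theorem~\ref{thm-DRZ}(a). Thus, if $r\ge1$, $Q$ has diameter at most $4r$, and $d_x\le20r$ on $Q$, then
\begin{equation}\label{eq-apriori}
\P(\max\nolimits_Q\eta>m_r+u)\le Ce^{-u}\quad\text{for all }u\,.
\end{equation}
We also need a two-sided bound. The next proof is a variant of the left tail arguments in \cite{Ding,DRZ}, included because we need the whole range of $u$.

\begin{lemma}\label{lem-twosided}
In the setting of Theorem~\ref{thm-DRZ}(b), with $K_0$ absolute and $r$ a power of $2$, the variable $|\max\varphi-m_r|$ has an exponential tail.
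\end{lemma}

\begin{proof}
Part (a) of the theorem handles the right tail. Fix a small $\epsilon>0$, let $u$ be large, and let $N$ be the power of 2 in $[e^{\epsilon u},2e^{\epsilon u})$. If $2N>r$, then $m_r\le u/2$ and $\var\varphi_x\le Cu$, so a single vertex gives $\P(\max\varphi\le m_r-u)\le e^{-cu}$.

Otherwise take $N^2$ subsquares $Q$ of side $r/2N$, at mutual distance at least $r/2N$. Covariances between different subsquares are at most $b^2:=g\log2N+K_0$. Let $\varphi^Q$ be independent copies of the restrictions $\varphi|_Q$, and let $Z,Z_Q$ be independent standard Gaussians. Slepian's lemma, applied to the fields $\varphi_x+bZ_Q$ and $\varphi^Q_x+bZ$ (for $x\in Q$) at level $m_r-2u/3$, gives
$$\P(\max\varphi\le m_r-u)\le(N^2+1)\,\P(bZ>u/3)+\prod_Q\P(\max\nolimits_Q\varphi\le m_r-u/3)\,.$$
For small $\epsilon$ the first term is at most $Ce^{-cu}$, and $m_r-m_{r/2N}\le u/4$. Theorem~\ref{thm-DRZ} gives $\E|\max_Q\varphi-m_{r/2N}|\le C$, so each factor in the product is at most $1/2$.
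\end{proof}

\subsection{A radial decomposition}

In this subsection and the next two, we fix $v\in D$ and translate it to the origin. We write
$$d=d_v,\qquad T=T_v,\qquad \lambda=t-m(T),\qquad s=\lambda/T,\qquad \delta=\beta\log T/T,\qquad k=T/20\,.$$
Let $J$ be the largest integer with $2^J\le(d/4)\vee1$. Put $\mathcal A_j=\{x:2^j\le|x|_\infty<2^{j+1}\}$ and $U_v=\bigcup_{0\le j<J}\mathcal A_j$. Points of $U_v$ lie within $d/2$ of $v$, and all other points $x\neq v$ satisfy $|x-v|\ge d/8$. Our goal is the following estimate.

\begin{prop}\label{prop-local}
If $\lambda\ge\lambda_0$, then
$$q_v(t):=\P(\eta\le t\text{ on }U_v\mid\eta_v=t)=\big(1+O(\log\lambda/\lambda)\big)\,\theta(s)\,.$$
\end{prop}

The decomposition rests on the next lemma.

\begin{lemma}\label{lem-radial}
The kernel $G(x,y)-G(v,x)\wedge G(v,y)$ is positive semidefinite.
\end{lemma}

\begin{proof}
Write $G_x=G(v,x)$, and let $\mathcal E(f)=\frac14\sum(f(x)-f(y))^2$, the sum being over edges. For $0<u<T$, summing the Laplacian of $G(v,\cdot)$ over $\{x:G_x>u\}$ gives
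$$\frac14\sum_{x\sim y:\ G_y\le u<G_x}(G_x-G_y)=1\,.$$
Cauchy--Schwarz on each edge then shows that $f(x)=F(G_x)$ satisfies $\mathcal E(f)\le\int_0^TF'(u)^2du$ for every Lipschitz $F$.

Given real numbers $(b_x)_{x\in D}$, take $F(u)=\sum_yb_y(u\wedge G_y)$. Both $\int_0^TF'(u)^2du$ and $\sum_xb_xf(x)$ equal $\sum_{x,y}b_xb_y(G_x\wedge G_y)$. On functions vanishing outside $D$, the form $\mathcal E$ has matrix $G^{-1}$. Therefore
$$\sum_{x,y}b_xb_yG(x,y)\ge2\sum_xb_xf(x)-\mathcal E(f)\ge\sum_{x,y}b_xb_y(G_x\wedge G_y)\,,$$
as required.
\end{proof}

Let $\zeta^D$ be a centered Gaussian field with this covariance, and let $W$ be an independent standard Brownian motion. Then $\eta$ has the law of $x\mapsto\zeta^D_x+W_{G(v,x)}$, and $\zeta_v^D=0$. Put $u_x=T-G(v,x)$. By Lemma~\ref{lem-green}(i), for $x,y\in U_v$,
\begin{equation}\label{eq-cov}
u_x=a(x)+O\Big(\frac{|x|}d\Big),\qquad\cov(\zeta_x^D,\zeta_y^D)=a(x)\vee a(y)-a(x-y)+O\Big(\frac{|x|+|y|}d\Big)\,.
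\end{equation}
Letting $d\to\infty$ shows that there is a centered Gaussian field $\zeta$ on $\Z^2$ with covariance $a(x)\vee a(y)-a(x-y)$. The pinned field $\phi$ has the law of $x\mapsto\zeta_x-W_{a(x)}$.

A \emph{barrier} is a set of points $(u,z)\in(0,\infty)\times\mathbb R$, only finitely many of which have their time $u$ in any bounded interval. A path $X$ \emph{clears} the barrier if $X_u\ge z$ for each of its points. We denote by $\sigma$ the first time at which this fails, and put $Y=X_\sigma$. Paths are always independent of barriers. Define
$$\cZ=\{(a(x),\zeta_x-\alpha a(x)):x\ne0\},\qquad\cZ^D=\{(u_x,\zeta^D_x-\alpha u_x):x\in U_v\}\,.$$
Then $\theta(s)$ is the probability that Brownian motion from 0 with drift $s$ clears $\cZ$.

Let $\P^y$ be the law of the Brownian bridge from 0 to $y$ in time $T$. Given $W_T=t$, the path $t-W_{T-u}-\alpha u$ is such a bridge with $y=t-\alpha T=(s-\delta)T$. Hence
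\begin{equation}\label{eq-q}
q_v(t)=\P^{(s-\delta)T}(X\text{ clears }\cZ^D)\,.
\end{equation}

For $R\ge1$ let $\ell(u)=R+K\log(2+u)$. We call a barrier \emph{$R$-regular} on a time interval if two conditions hold. All its points with time in that interval satisfy $z\le\ell(u)$, and every open subinterval of length $K$ contains the time of a point with $z\ge-\ell(u)$.

\begin{lemma}\label{lem-barrier}
For suitable absolute $K$ and $T_0$, the following hold with a random $R$ that has an exponential tail.

\emph{(i)} $\cZ$ is $R$-regular on $[0,\infty)$, and $\cZ^D$ is $R$-regular on $[0,T]$.

\emph{(ii)} Let $T\ge T_0$ and $0\le s\le T$. There is a random barrier $\cZ^*$ with times in $(0,T)$, agreeing with $\cZ$ up to time $k$, such that replacing $\cZ^D$ by $\cZ^*$ changes \eqref{eq-q} by $O(e^{-cT})$. Moreover $\cZ^*$, the tilted barrier $\tilde\cZ=\{(u,z+\delta u):(u,z)\in\cZ^*\}$, and the image of $\tilde\cZ$ under $u\mapsto T-u$ are all $R$-regular on $[0,T]$.
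\end{lemma}

\begin{proof}
We first construct $\cZ^*$. Let $U'$ be the union of the $\mathcal A_j$ with $2^j\le d^{1/10}$, so that $|U'|\le Cd^{1/5}$. By \eqref{eq-cov}, the covariance matrices of $\zeta$ and $\zeta^D$ on $U'$ differ in operator norm by at most $\epsilon=Cd^{-7/10}$. Adding to $\zeta$ an independent Gaussian vector of covariance $\epsilon\,\mathrm{Id}$ therefore gives the same law as adding to $\zeta^D$ a suitable one of covariance at most $2\epsilon\,\mathrm{Id}$. So the two fields can be coupled with $\E(\zeta_x-\zeta_x^D)^2\le C\epsilon$ on $U'$.

Let $\cZ^*$ consist of the points of $\cZ$ indexed by $U'$ and those of $\cZ^D$ indexed by $U_v\setminus U'$. Points indexed outside $U'$ have times at least $T/10-C>k$. For $x\in U'$ and the bridge $X$ in \eqref{eq-q}, the variables
$$X_{a(x)}-\zeta_x+\alpha a(x)\qquad\text{and}\qquad X_{u_x}-\zeta^D_x+\alpha u_x$$
have mean square difference at most $C\epsilon$. The first has a bounded density, because $\var X_{a(x)}\ge1/2$. By Chebyshev's inequality, their signs differ with probability at most $C\epsilon^{1/3}$. Summing over $U'$ gives $Cd^{-1/30}\le Ce^{-cT}$.

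We turn to regularity. In each of $\cZ,\cZ^D,\cZ^*$, the points indexed by $\mathcal A_j$ have times $gj\log2+O(1)$, and $T=gJ\log2+O(1)$. The annulus $\mathcal A_j$ is a union of boundedly many squares of side $2^j$. By \eqref{eq-cov}, Lemma~\ref{lem-twosided} applies to each of them. Thus the highest point indexed by $\mathcal A_j$ has height $-\beta\log(2+j)+\xi_j$, where $|\xi_j|$ has an exponential tail. A union bound shows that, for $C$ large,
$$\sup_j\big(|\xi_j|-C\log(2+j\wedge(J-j))\big)$$
has an exponential tail (with $J=\infty$ for $\cZ$). All the claims follow. For the tilted barrier we also use that $|\delta u-\beta\log(2+u)|\le C\log(2+u\wedge(T-u))$ on $[0,T]$.
\end{proof}

\subsection{The function $\theta$}

In this subsection we obtain a formula for $\theta$ and prove the properties listed in Theorem~\ref{thm-box}. For a path $X$, let
$$\omega(u)=\max\{|X_w-X_{w'}|:w,w'\le u,\ |w-w'|\le K\},\qquad\Omega=\sup_u\big(\omega(u)-\log(2+u)\big)_+\,.$$
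For Brownian motion, $\P(\omega(u)>r)\le C(1+u)e^{-cr^2}$, so $\Omega$ has an exponential tail. If $X_0\ge0$ and the barrier is $R$-regular on $[0,k_0]$, the definitions give
\begin{equation}\label{eq-path}
X_u\ge-\ell(u)-\omega(u)\ \text{ for }u\le\sigma\wedge k_0,\qquad|Y|\le\ell(\sigma)+\omega(\sigma)\ \text{ if }\sigma\le k_0\,.
\end{equation}
In particular $\Gamma:=R+\Omega+(K+1)\log(2+\sigma\wedge k_0)$ bounds both $-X_u$ and $|Y|$ in these ranges.

\begin{lemma}\label{lem-ballot}
Fix a barrier that is $R$-regular on $[0,k_0]$, where $k_0\le\infty$. For Brownian motion started at $x\ge0$,
$$\E\Gamma\le C(R+\log(2+x)),\qquad\P(\sigma>u)\le C(x+R)/\sqrt u\quad\text{for }0<u\le k_0\,.$$
\end{lemma}

\begin{proof}
By \eqref{eq-path} and the reflection principle, for $1\le u\le k_0$,
$$\P(\sigma>u)\le\P(\omega(u)>\log(2+u))+\P\Big(\min_{[0,u]}X\ge-\ell(u)-\log(2+u)\Big)\le\frac{C(x+R)\log(2+u)}{\sqrt u}\,.$$
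Hence $\E\log(2+\sigma\wedge k_0)\le C\log(2+x+R)$, which proves the first claim. Optional stopping gives
\begin{equation}\label{eq-stopping}
\E[X_u;\sigma>u]=x-\E[Y;\sigma\le u]\,,
\end{equation}
so $\E[X_u^+;\sigma>u]\le x+\E\Gamma$. By association, the left side is at least $\E X_u^+\,\P(\sigma>u)\ge c\sqrt u\,\P(\sigma>u)$.
\end{proof}

Now take the barrier $\cZ$ and a standard Brownian motion from 0, so that $1\le\sigma<\infty$ almost surely. Choose $\epsilon_0\in(0,1]$ with $\E e^{\epsilon_0(R+\Omega)}\le C$, and put
$$s_0=\epsilon_0/8,\qquad V=\big(R+\Omega-\epsilon_0^{-1}\log(2+\sigma)\big)_+\,.$$
Since $e^{\epsilon_0V}\le1+e^{\epsilon_0(R+\Omega)}/\sigma$, Lemma~\ref{lem-ballot} and \eqref{eq-path} give
\begin{equation}\label{eq-V}
|Y|\le C\log(2+\sigma)+V,\qquad\E[e^{\epsilon_0V};\sigma\ge u]\le Cu^{-1/2}\quad(u\ge1)\,.
\end{equation}
With drift $-s$, the barrier is also violated almost surely. So $\theta(s)$ is the probability of $\{\sigma<\infty\}$ under drift $-s$ minus its probability under drift $s$. Girsanov's formula turns this into
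\begin{equation}\label{eq-theta}
\theta(s)=\E\,\Phi(\sigma,Y),\qquad\text{where }\Phi(u,y)=-2\sinh(sy)\,e^{-s^2u/2}\,.
\end{equation}
For $u\ge1$ we have $Cs\log(2+u)\le s^2u/8+C'$. Hence, for $s\le s_0$,
\begin{equation}\label{eq-Phi}
e^{2s|Y|}\le Ce^{s^2\sigma/8+\epsilon_0V/4},\qquad|\Phi(\sigma,Y)|\le Cs\log(2+\sigma)\,e^{-s^2\sigma/4+\epsilon_0V}\,.
\end{equation}

\begin{lemma}\label{lem-kappa}
As $s\downarrow0$, $\theta(s)/s\to\kappa:=-2\,\E Y\in(0,\infty)$.
\end{lemma}

\begin{proof}
The convergence follows from \eqref{eq-V}--\eqref{eq-Phi} by dominated convergence. Since $\E[\Gamma;\sigma>u]\to0$, \eqref{eq-stopping} shows that $\kappa/2=\lim_{u\to\infty}\E[X_u^+;\sigma>u]$. The barrier has no points before time 1, and seen from time $1/2$ it is $(R+K)$-regular. Applying \eqref{eq-stopping} and Lemma~\ref{lem-ballot} from time $1/2$ gives
$$\E[X_u^+;\sigma>u\mid X_{1/2}=x]\ge x-C\log(2+x)\qquad(x\ge0,\ u\ge1)\,.$$
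The right side exceeds 1 for large $x$, so $\kappa>0$.
\end{proof}

\begin{lemma}\label{lem-drift}
Let $b\ge s_0/2$, and let the barrier be $\cZ$, $\cZ^D$ or $\cZ^*$. For Brownian motion from $0$ with drift $b$, and also under $\P^{bT}$, we have $\P(u\le\sigma<\infty)\le Ce^{-cbu}$.
\end{lemma}

\begin{proof}
The process $X_w-bw$ is $W_w$ or $W_w-wW_T/T$. In both cases
$$R'=\sup_w\big(\ell(w)+|X_w-bw|-s_0w/4\big)$$
has an exponential tail, because $\sup_w(|W_w|-s_0w/16)$ does. On $\{\sigma<\infty\}$ we have $Y<\ell(\sigma)$, and therefore $R'\ge b\sigma/2$.
\end{proof}

It follows that $1-\theta(s)\le Ce^{-cs}$. The function $\theta$ is clearly increasing, and it is log-concave as a limit of log-concave functions. By Lemma~\ref{lem-kappa}, it has the order of $s\wedge1$. Concavity bounds the right derivative of $\log\theta$ at $s$ by $\frac2s\log\frac{\theta(s)}{\theta(s/2)}\le Ce^{-cs}/s$. Thus
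\begin{equation}\label{eq-ratio}
0\le\log\frac{\theta(s')}{\theta(s)}\le Ce^{-cs}\log\frac{s'}s\qquad\text{for }s'\ge s>0\,.
\end{equation}

\subsection{The field near a high point}

In this subsection we prove Proposition~\ref{prop-local}. The main case is
\begin{equation}\label{eq-main-case}
T\ge T_0,\qquad\lambda\ge\lambda_0,\qquad s\le s_0\,.
\end{equation}
We take $T_0$ large enough that $\delta\le s_0/2$ for $T\ge T_0$. We will use the elementary inequality
\begin{equation}\label{eq-elementary}
\log T\cdot\min\{1,\lambda/\sqrt T\}\le2\log\lambda\qquad(\lambda\ge3)\,.
\end{equation}
Let $h_u(x,y)=p_u(x-y)-p_u(x+y)$ for all real $x,y$. Conditionally on $\tilde\cZ$, and with $\sigma,Y$ referring to this barrier, define
$$\hat q=\P^\lambda(X\text{ clears }\tilde\cZ),\qquad\hat\theta=\P^{-\lambda}(\sigma\le k)-\P^\lambda(\sigma\le k)=-\frac{\E[h_{T-\sigma}(Y,\lambda);\sigma\le k]}{p_T(\lambda)}\,.$$
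The last expectation is for standard Brownian motion. Adding $\delta u$ to the bridge in \eqref{eq-q} and using Lemma~\ref{lem-barrier}, we get $q_v(t)=\E\hat q+O(e^{-cT})$. The next two lemmas compare $\E\hat q$ with $\theta(s)$.

\begin{lemma}\label{lem-reflection}
Under \eqref{eq-main-case}, $\E|\hat q-\hat\theta|\le C\log\lambda/T$.
\end{lemma}

\begin{proof}
Let $\Lambda=C_1\log T$, with $C_1$ so large that $\P(\ell(T)>\Lambda/2)\le CT^{-2}$. Since $|\hat q-\hat\theta|\le2$, we may fix a barrier for which $\ell(T)\le\Lambda/2$. As $s\le1$, we also have $\P^\lambda(\omega(T)\ge\Lambda/2)\le CT^{-2}$.

Put $k'=k$ if $\lambda\le\sqrt T$ and $k'=0$ otherwise, and let $T'=T-k-k'$. Let $X,X'$ be independent Brownian motions started at 0 and $\lambda$. Define $\sigma',Y'$ from $X'$ and the time-reversed barrier, and let $\mathcal S=\{\sigma>k,\sigma'>k'\}$. Consider the initial piece of the bridge of length $k$ and its reversed final piece of length $k'$. Their joint law has density $p_{T'}(X_k-X'_{k'})/p_T(\lambda)$ with respect to that of $(X,X')$.

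\emph{The middle piece.} If the bridge stays above $\Lambda$ on $[k,T-k']$, it clears the barrier there. Conversely, if it clears the whole barrier and $\omega(T)<\Lambda/2$, then it stays above $-\Lambda$, by \eqref{eq-path}. Set
$$h^\pm(x,x')=h_{T'}(x\mp\Lambda,x'\mp\Lambda)\,\mathbf 1\{x,x'>\pm\Lambda\}\,.$$
The reflection principle gives
\begin{equation}\label{eq-sandwich}
\frac{\E[h^+(X_k,X'_{k'});\mathcal S]}{p_T(\lambda)}\le\hat q\le\frac{\E[h^-(X_k,X'_{k'});\mathcal S]}{p_T(\lambda)}+CT^{-2}\,.
\end{equation}

\emph{Replacing $h^\pm$ by $h_{T'}$.} We claim that for $x,x'>-\Lambda$, with $x'=\lambda$ if $k'=0$,
\begin{equation}\label{eq-h}
|h^\pm(x,x')-h_{T'}(x,x')|\le C\Lambda T^{-1/2}p_T(\lambda)\,.
\end{equation}
Indeed, the left side is an increment of $p_{T'}$ over an interval of length at most $2\Lambda$. This remains true when the indicator in $h^+$ vanishes, since then $|x|\wedge|x'|\le\Lambda$. If $\lambda\le\sqrt T$, the claim follows from $|p'_{T'}|\le C/T$. If $\lambda>\sqrt T$, the interval lies to the right of $\lambda-\Lambda\ge0.99\lambda$, and $T'=0.95\,T$. On this interval
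$$|p'_{T'}(w)|\le CT^{-1}e^{-0.99w^2/2T'}\le CT^{-1}e^{-\lambda^2/2T}\,,$$
which again proves \eqref{eq-h}.

On $\mathcal S\cap\{X_k\wedge X'_{k'}\le-\Lambda\}$ we have $h^\pm=0$, and by \eqref{eq-path} one of the two pieces has modulus $\omega$ at least $\Lambda/2$. The latter event is invariant under $X\mapsto-X$. Bounding $|h_{T'}|$ by the sum of its two Gaussian terms, we see that its integral over this event is at most $2p_T(\lambda)\P^\lambda(\omega(T)\ge\Lambda/2)$.

Lemma~\ref{lem-ballot} gives $\P(\mathcal S)\le CR^2T^{-1/2}\min\{1,\lambda/\sqrt T\}$. Combining these bounds with \eqref{eq-elementary} and \eqref{eq-sandwich}, we obtain
$$\hat q=\frac{\E[h_{T'}(X_k,X'_{k'});\mathcal S]}{p_T(\lambda)}+O\Big(\frac{R^2\log\lambda}T\Big)\,.$$

\emph{Optional stopping at both ends.} The kernel $h$ solves the heat equation in each space variable, and $h_u(0,\cdot)=0$. Stopping first $X$ at $\sigma\wedge k$ and then $X'$ at $\sigma'\wedge k'$ yields
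$$\E[h_{T'}(X_k,X'_{k'});\mathcal S]=p_T(\lambda)\,\hat\theta+\E[h_{T-\sigma-\sigma'}(Y,Y');\sigma\le k,\sigma'\le k']\,.$$
The last term vanishes if $k'=0$. Otherwise $p_T(\lambda)\ge cT^{-1/2}$. Since $|h_u(y,y')|\le C|yy'|u^{-3/2}$, Lemma~\ref{lem-ballot} then bounds the last term by $Cp_T(\lambda)R(R+\log\lambda)/T$. Averaging over the barrier completes the proof.
\end{proof}

\begin{lemma}\label{lem-compare}
Under \eqref{eq-main-case}, $|\E\hat\theta-\theta(s)|\le C\log\lambda/T$.
\end{lemma}

\begin{proof}
Up to time $k$, a path $X_u$ violates $\tilde\cZ$ exactly when $X_u-\delta u$ violates $\cZ$. Removing the drift $-\delta$ by Girsanov's formula gives $\E\hat\theta=\E[\Psi(\sigma,Y);\sigma\le k]$, with $(\sigma,Y)$ now as in \eqref{eq-theta}. Here, writing $x=y+\delta u$ and $\nu=T/(T-u)$,
$$\Psi(u,y)=-2\sinh(s\nu x)\,e^{-s^2u/2+\chi},\qquad\chi=\frac{\log\nu}2-\frac{\nu x^2}{2T}-\frac{(\nu-1)s^2u}2-\delta y-\frac{\delta^2u}2\,.$$
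Let $1\le u\le k$. From $\nu-1\le2u/T$ and $\delta^2T\le C$ we get
\begin{gather*}
\chi\le C+\delta|y|,\qquad|\chi|\le C(u+y^2+s^2u^2+|y|\log T)/T,\\
|\nu x-y|\le Cu(|y|+\log T)/T,\qquad s\nu|x|\le2s|y|+s^2u/8+C\,.
\end{gather*}
The mean value theorem and the bound $s^2u\le8e^{s^2u/8}$ now give
$$|\Psi(u,y)-\Phi(u,y)|\le\frac{Cs}T\,(u+y^2)(|y|+\log T)\,e^{(2s+\delta)|y|-3s^2u/8}\,.$$
Insert \eqref{eq-V} and \eqref{eq-Phi}, and note that $\delta\log(2+k)\le C$. On $\{\sigma\le k\}$ this yields
$$|\Psi(\sigma,Y)-\Phi(\sigma,Y)|\le\frac{Cs\log T}T\,\sigma\,e^{-s^2\sigma/4+\epsilon_0V}\,.$$
On $\{\sigma>k\}$ we use \eqref{eq-Phi}. Summing over dyadic ranges of $\sigma$ with \eqref{eq-V}, we conclude that
$$|\E\hat\theta-\theta(s)|\le\frac{Cs\log T}T\min\{\sqrt T,1/s\}+\frac{Cs\log T}{\sqrt T}\,e^{-s^2k/4}\le\frac{C\log T}T\min\{s\sqrt T,1\}\,.$$
Since $s\sqrt T=\lambda/\sqrt T$, the lemma follows from \eqref{eq-elementary}.
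\end{proof}

\begin{proof}[\emph{\textbf{Proof of Proposition~\ref{prop-local}}}]
Under \eqref{eq-main-case} we have $\theta(s)\ge c\lambda/T$, so the last two lemmas give the result. For the remaining cases put $b=s-\delta$.

Suppose that $T<T_0$ or $s>T$. Then $s\ge c\sqrt\lambda$, so $b\ge s/2\ge s_0$ once $\lambda_0$ is large. All times in $\cZ^D$ are at least $c$, by Lemma~\ref{lem-green}(iii). Lemma~\ref{lem-drift} shows that $q_v(t)$ and $\theta(s)$ are both $1-O(e^{-cs})$, which is enough.

Finally, suppose that $T\ge T_0$ and $s_0\le s\le T$. We compare the probability of $\{\sigma\le k\}$, for the barrier $\cZ$, under $\P^{bT}$ and under Brownian motion $X_u=W_u+bu$. By Lemmas~\ref{lem-barrier} and~\ref{lem-drift}, these two probabilities equal $1-q_v(t)$ and $1-\theta(b)$, up to $O(e^{-cT})$. At time $\sigma\le k$, the density of the first law with respect to the second is
$$(1-\sigma/T)^{-1/2}\exp\Big(-\frac{W_\sigma^2}{2(T-\sigma)}\Big)=1+O\Big(\frac{\sigma+W_\sigma^2}T\Big)\,.$$
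By Cauchy--Schwarz and Lemma~\ref{lem-drift},
$$\E[\sigma+W_\sigma^2;\sigma<\infty]\le\sum_{j\ge1}Cj\,\P(j\le\sigma<\infty)^{1/2}\le Ce^{-cs}\,.$$
Both $e^{-cs}/T$ and $e^{-cT}$ are $O(1/\lambda)$ in this range. Hence
\begin{equation}\label{eq-large}
q_v(t)=\theta(s-\delta)+O(1/\lambda)\,.
\end{equation}
By \eqref{eq-ratio}, replacing $s-\delta$ by $s$ costs a relative error $O(\delta/s)=O(\log T/\lambda)$. This is $O(\log\lambda/\lambda)$, because $T\le\lambda/s_0$.
\end{proof}

\subsection{Upper bound on the right tail}

We return to the notation of Theorem~\ref{thm-general}, where $\lambda=t-m(T_*)=t-m_\rho+O(1)$, and write $F(t)=\P(M_D\le t)$. In this subsection and the next we prove that
\begin{equation}\label{eq-localize}
f_v(t)/F(t)=(1+O(e^{-c\lambda}))\,p_{T_v}(t)\,q_v(t)\,.
\end{equation}
Let $E$ be the event that $\eta\le t$ on $U_v\cup\{v\}$. The field conditioned on $E$ is associated, so
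$$\P(\eta_v>t-\epsilon\mid M_D\le t)\le\P(\eta_v>t-\epsilon\mid E)\,.$$
Dividing by $\epsilon$ and letting $\epsilon\downarrow0$ gives $f_v(t)/F(t)\le p_{T_v}(t)q_v(t)/\P(E)$. By \eqref{eq-apriori}, $\P(E)\ge1-Ce^{-\lambda}$. This proves the upper bound in \eqref{eq-localize}.

\subsection{Lower bound on the right tail}

Write $\eta_x=\eta'_x+\mu_x\eta_v$, where $\mu_x=G(v,x)/T_v$. Then $\eta'$ is the GFF on $D\setminus\{v\}$, and it is independent of $\eta_v$. As $\P(\eta_v\ge0)=1/2$, the bound \eqref{eq-apriori} also holds for $\eta'$. For $x\notin U_v\cup\{v\}$ and $1\le r\le|x-v|$, we have
\begin{equation}\label{eq-mu}
\mu_x\le1-c,\qquad\mu_x\le\mu_xm_r\le Ce^{-c|x-v|/\rho}\,.
\end{equation}
The first bound holds because $\mu_x\le\min\{1-c/T_v,\,C/T_v\}$ by Lemma~\ref{lem-green}. The second follows from part (ii) of that lemma, since $1\le m_r\le C(T_v+\log(8|x-v|/d_v))$.

Split $D\setminus(U_v\cup\{v\})$ into the set $D_1$ of points within distance $\lambda\rho$ of $v$ and the remainder $D_2$. Let $E_i$ be the event that $\eta\le t$ on $D_i$. By association,
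$$f_v(t)\ge p_{T_v}(t)\,q_v(t)\,\P(E_1\mid\eta_v=t)\,\P(E_2\mid\eta_v=t)\,.$$
Since $F(t)\le\P(E_2)$, the lower bound in \eqref{eq-localize} follows from the next lemma.

\begin{lemma}\label{lem-far}
We have $\P(E_1\mid\eta_v=t)\ge1-Ce^{-c\lambda}$ and $\P(E_2)\le(1+Ce^{-c\lambda})\,\P(E_2\mid\eta_v=t)$.
\end{lemma}

\begin{proof}
Cover $D_1$ by the shells $\{x\in D_1:r\le|x-v|<2r\}$, with $r\le\rho$ a power of 2, and by $O(\lambda^2)$ subsets of $\{x\in D_1:|x-v|\ge\rho\}$ of diameter at most $4\rho$. For the latter sets put $r=\rho$. On each set, \eqref{eq-mu} gives $t(1-\mu_x)\ge m_r+c(t-m_r)-C$. Moreover $t-m_r\ge\lambda+c\log(\rho/r)-C$. Summing \eqref{eq-apriori} for $\eta'$ over all the sets proves the first claim.

For the second claim, partition $D_2$ into cells $Q$ by a grid of mesh $\lceil\rho\rceil$, and put $\Delta_Q=\mathrm{dist}(v,Q)/\rho\ge\lambda$. Define
$$\psi(u)=\P(E_2\mid\eta_v=u),\qquad\psi_Q(u)=\P(\eta'+u\mu\le t\text{ on }Q)\,.$$
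Let $u\le t$. We claim that
$$\psi(t)/\psi(u)\ge\prod_Q\psi_Q(t)/\psi_Q(u)\,.$$
The left side is the probability that all the decreasing events $\{\eta'+t\mu\le t\text{ on }Q\}$ occur, given that $\eta'+u\mu\le t$ on $D_2$. By association it is at least the product of their conditional probabilities. By association again, each factor can only decrease when the conditioning is restricted to $Q$. This proves the claim.

By \eqref{eq-mu} with $r=\rho$, on $Q$ we have $t\mu_x\le C\lambda e^{-c\Delta_Q}\le\frac12e^{-c_1\Delta_Q}$ for an absolute $c_1>0$. Put $w_Q=te^{c_1\Delta_Q}$. Then $(t+w_Q)\mu\le1$ on $Q$, so $\psi_Q(t+w_Q)\ge1/2$ by \eqref{eq-apriori}. Log-concavity of $\psi_Q$ gives
$$\log\frac{\psi_Q(u)}{\psi_Q(t)}\le\frac{t-u}{w_Q}\log\frac{\psi_Q(t)}{\psi_Q(t+w_Q)}\le\frac{t-u}{w_Q}\,.$$
Since $\psi$ is decreasing, it follows that $\psi(u)\le\psi(t)e^{\epsilon|t-u|/t}$ for every real $u$, where $\epsilon=\sum_Qe^{-c_1\Delta_Q}\le Ce^{-c\lambda}$. As $T_v\le t^2$, we get $\P(E_2)=\E\psi(\eta_v)\le(1+C\epsilon)\psi(t)$.
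\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm-general}}}]
The function $m$ is increasing on $[1,\infty)$, so $t-m(T_v)\ge\lambda$. Thus \eqref{eq-density} follows from \eqref{eq-localize} and Proposition~\ref{prop-local}.

Next, $-\log F(t)=\sum_v\int_t^\infty f_v(u)/F(u)\,du$. Apply \eqref{eq-density} at each level $u\ge t$, with $s_v(u)=(u-m(T_v))/T_v$. By \eqref{eq-ratio},
$$1\le\theta(s_v(u))/\theta(s_v)\le(1+(u-t)/\lambda)^C\,.$$
Since $t\ge T_v$, the law of $\eta_v-t$ given $\eta_v\ge t$ is stochastically dominated by the standard exponential law. Hence
\begin{equation}\label{eq-integrate}
\int_t^\infty\theta(s_v(u))\,p_{T_v}(u)\,du=(1+O(1/\lambda))\,\theta(s_v)\,\P(\eta_v\ge t)\,,
\end{equation}
and \eqref{eq-poisson} follows.
\end{proof}

\subsection{Back to the box}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm-box}}}]
The properties of $\theta$ were proved above. Let $L=g\log n$, $t=\E M_n+\lambda$, $s=\lambda/L$ and $w_v=T_*-T_v$. We have $T_*=L+O(1)$ and $t-m(T_*)=\lambda+O(1)$. By \eqref{eq-apriori}, $-\log F(t)=(1+O(e^{-\lambda}))\,\P(M_n\ge t)$. It therefore suffices to replace $\theta(s_v)$ by $\theta(s)$ in \eqref{eq-poisson}.

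From $T_*/T_v\le1+w_v$ we obtain
$$c\le s_v/s\le C(1+w_v)^2,\qquad|\log(s_v/s)|\le C(1+w_v)^2(1/\lambda+1/L)\,.$$
Since $e^{-cs}/L\le C/\lambda$, \eqref{eq-ratio} gives $|\theta(s_v)/\theta(s)-1|\le C(1+w_v)^C/\lambda$.

By Lemma~\ref{lem-green}(i), there is an absolute $w_0$ such that at least $cn^2$ vertices $v'$ have $w_{v'}\le w_0$. For such $v'$, and for any $v\in D$ with $w_v>w_0$,
$$\frac{\P(\eta_v\ge t)}{\P(\eta_{v'}\ge t)}\le\exp\Big(-\frac{t^2}2\Big(\frac1{T_v}-\frac1{T_{v'}}\Big)\Big)\le e^{-(w_v-w_0)/2}\,.$$
Consequently
\begin{equation}\label{eq-moment}
\sum_{v\in D}(1+w_v)^C\,\P(\eta_v\ge t)\le C'\sum_{v\in D}\P(\eta_v\ge t)\,.
\end{equation}
So the replacement costs a relative error $O(1/\lambda)$, and the formula is proved.

For sharpness, take $\lambda=\log n$, so that $s=\pi/2$. By \eqref{eq-localize},
$$\P(M_n\ge t)=(1+O(1/\lambda))\sum_v\int_t^\infty p_{T_v}(u)\,q_v(u)\,du\,.$$
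By \eqref{eq-moment} and the exponential bound on $\eta_v-t$, the pairs $(v,u)$ with $w_v>L/2$ or $u>t+\lambda$ contribute $O(1/\lambda)\sum_v\P(\eta_v\ge t)$. For the other pairs, $s_v(u)$ lies in a fixed compact subset of $(1,\infty)$, and \eqref{eq-large} applies with $\delta$ of order $\log\lambda/\lambda$. The function $\log\theta$ is concave, is strictly negative, and tends to 0. Its slope is therefore bounded below by a positive constant on compact sets. Hence $q_v(u)\le(1-c\log\lambda/\lambda)\,\theta(s_v(u))$ for these pairs. By \eqref{eq-integrate} and \eqref{eq-moment}, passing from $\theta(s_v(u))$ to $\theta(s)$ costs only $O(1/\lambda)$, which proves the claim.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Corollary~\ref{cor-explicit}}}]
By Theorem~\ref{thm-box} and \eqref{eq-ratio}, $\P(M_n\ge t)\sim\theta(\lambda/L)\sum_v\P(\eta_v\ge t)$. This settles the third case. In the other two, $t/L\to b=\alpha+s$ with $s\ge0$.

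Since $T_v=\E_va(S_\tau-v)$, the invariance principle gives
$$T_v-L=g\log\big(\sqrt8e^\gamma\,\mathrm{rad}(v/n)\big)+o(1)\,,$$
uniformly for $v/n$ in compact subsets of $(0,1)^2$. Also $T_v\le L+C$ for every $v$. The Gaussian tail asymptotics and bounded convergence yield
$$\sum_v\P(\eta_v\ge t)\sim\frac{n^2e^{-t^2/2L}}{b\sqrt{2\pi L}}\,I(b)\sim\frac{I(b)}{b\sqrt{2\pi}}\,L^{1+\beta\lambda/L}\,e^{-\alpha\lambda-\lambda^2/2L}\,,$$
where we used $\alpha^2L/2=2\log n$ and $\alpha\beta=3/2$. Finally, $\theta(\lambda/L)\to\theta(s)$ if $s>0$, and $\theta(\lambda/L)\sim\kappa\lambda/L$ if $s=0$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BGL} M.~Biskup, S.~Gufler and O.~Louidor. Near-maxima of the two-dimensional discrete Gaussian free field. arXiv:2010.13939.

\bibitem{BL18} M.~Biskup and O.~Louidor. Full extremal process, cluster law and freezing for the two-dimensional discrete Gaussian free field. \emph{Adv. Math.}, 330:589--687, 2018.

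\bibitem{BL20} M.~Biskup and O.~Louidor. Conformal symmetries in the extremal process of two-dimensional discrete Gaussian free field. \emph{Comm. Math. Phys.}, 375:175--235, 2020.

\bibitem{BDZ} M.~Bramson, J.~Ding and O.~Zeitouni. Convergence in law of the maximum of the two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl. Math.}, 69:62--123, 2016.

\bibitem{BZ} M.~Bramson and O.~Zeitouni. Tightness of the recentered maximum of the two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl. Math.}, 65:1--20, 2012.

\bibitem{Ch} L.~Chataignier. Upper moderate deviation probabilities for the maximum of branching Brownian motion. arXiv:2505.11363.

\bibitem{CL} L.~Chataignier and L.~Luo. Upper moderate deviation probabilities for the maximum of a branching random walk. arXiv:2601.08766.

\bibitem{CR} B.~Chauvin and A.~Rouault. KPP equation and supercritical branching Brownian motion in the subcritical speed area. Application to spatial trees. \emph{Probab. Theory Related Fields}, 80:299--314, 1988.

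\bibitem{DSW} D.~Denisov, A.~Sakhanenko and V.~Wachtel. First-passage times for random walks with nonidentically distributed increments. \emph{Ann. Probab.}, 46:3313--3350, 2018.

\bibitem{Ding} J.~Ding. Exponential and double exponential tails for maximum of two-dimensional discrete Gaussian free field. \emph{Probab. Theory Related Fields}, 157:285--299, 2013.

\bibitem{DRZ} J.~Ding, R.~Roy and O.~Zeitouni. Convergence of the centered maximum of log-correlated Gaussian fields. \emph{Ann. Probab.}, 45:3886--3928, 2017. Numbering as in arXiv:1503.04588.

\bibitem{DZ} J.~Ding and O.~Zeitouni. Extreme values for two-dimensional discrete Gaussian free field. \emph{Ann. Probab.}, 42:1480--1515, 2014.

\bibitem{DS} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.}, 185:333--393, 2011.

\bibitem{FLM} M.~Fels, O.~Louidor and H.~Ma. Entropic repulsion for the 2D harmonic crystal: sharp asymptotics for the repulsion height. arXiv:2612.22217.

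\bibitem{GL} S.~Gufler and O.~Louidor. Ballot theorems for the two-dimensional discrete Gaussian free field. arXiv:2012.11467.

\bibitem{KR} S.~Karlin and Y.~Rinott. Classes of orderings of measures and related correlation inequalities.~I. \emph{J. Multivariate Anal.}, 10:467--498, 1980.

\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Luo} L.~Luo. Precise upper deviation estimates for the maximum of a branching random walk. arXiv:2403.03687.

\bibitem{Nov} A.~A. Novikov. The martingale approach in problems on the time of the first crossing of nonlinear boundaries. \emph{Trudy Mat. Inst. Steklov.}, 158:130--152, 1981.

\bibitem{Pitt} L.~D. Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.}, 10:496--499, 1982.

\bibitem{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

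\end{thebibliography}
\end{document}
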